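\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Te}{Theorem}[section]
\newtheorem{Po}[Te]{Proposition}
\newtheorem{Cr}[Te]{Corollary}
\newtheorem{Lm}[Te]{Lemma}
\newcommand{\Bdm}{\noindent{\it Proof.}\ }
\newcommand{\Edm}{\hfill\rule{2mm}{2mm}\medskip}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\G}{\Gamma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Free ideals in higher symplectic reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The higher symplectic reflection algebras of Berger and Ginzburg deform the smash product of a finite group with the antisymmetrizer algebra of degree $N$. We show that their spherical subalgebras satisfy Cohn's weak algorithm for $N-1$ terms. In particular, these subalgebras are domains, and every one-sided ideal with fewer than $N$ generators is free. The bound is optimal, and it does not depend on the number of variables, the group or the parameters. For $N\geq 3$ we deduce unique factorization, a centralizer theorem and a Tits alternative. The higher symplectic reflection algebras themselves are then prime, have trivial centre, and are never simple.
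\end{abstract}

\section{Introduction}
Let $V$ be a vector space of dimension $n$ over a field $k$, and let $2\leq N\leq n$. Write
$$\Alt(v_1,\ldots,v_N)=\sum_{\sigma\in \mathbb{S}_N}\sgn(\sigma)\,v_{\sigma(1)}\cdots v_{\sigma(N)}\in T(V).$$
The \emph{antisymmetrizer algebra} of Berger~\cite{rb} is
$$A=T(V)/I(\Alt(v_1,\ldots,v_N)\,;\ v_1,\ldots,v_N\in V).$$
For $N=2$ it is the polynomial algebra. Let $\G$ be a finite subgroup of $GL(V)$. By a \emph{PBW deformation} of $A\#\G$ we mean an algebra $H$ with an exhaustive filtration $H^0\subseteq H^1\subseteq\cdots$ such that $\gr H\cong A\#\G$. The main examples are the \emph{higher symplectic reflection algebras}
$$H_\psi=(T(V)\#\G)/I(\Alt(v_1,\ldots,v_N)-\psi(v_1,\ldots,v_N)),$$
where $\psi:\Lambda^NV\to k\G$ is one of the maps classified by Berger and Ginzburg in~\cite[Theorem 4.4]{bg}. See~\cite{fv} for other examples. In characteristic $0$, put $e=|\G|^{-1}\sum_{g\in\G}g$. The algebra $eHe$ is the \emph{spherical subalgebra}, and it is all of $H$ when $\G=1$.

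For the symplectic reflection algebras ($N=2$), the PBW property leads to the structure theory of Etingof and Ginzburg~\cite{eg}. The algebra is prime and noetherian, its spherical subalgebra is a domain, and according to the parameters it is either finite over its centre or has trivial centre. That theory rests on commutative algebra, which is not available for $N\geq3$. Nor is there much room to replace $A$ by a smaller algebra: Kabbaj~\cite{ka} has shown that an $N$-Koszul Artin--Schelter regular algebra of polynomial growth with $N\geq3$ is cubic of dimension $3$.

Our purpose is to give a structure theory for all $N$. The absence of zero divisors in a polynomial algebra says that ideals with one generator are free. This is the first case of the following result (Theorem \ref{free} below).

\begin{Te}\label{intro1}
Let $k$ be any field. In a graded free $A$-module, every submodule generated by fewer than $N$ homogeneous elements is free.
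\end{Te}

The defining relation of $A$ shows that the bound is optimal. The global dimension of $A$ plays no role. For instance, if $n=qN+1$ and $k$ has characteristic $0$, then $A$ is AS-Gorenstein of global dimension $2q+1$~\cite{bm}. So there are AS-Gorenstein algebras of any odd global dimension in which all one-sided ideals with at most a prescribed number of generators are free.

Theorem \ref{intro1} passes to invariants and to PBW deformations. In Section 4 we obtain the following.

\begin{Te}\label{intro2}
Let $k$ be algebraically closed of characteristic $0$, and let $H$ be any PBW deformation of $A\#\G$.

(i) The algebra $eHe$ is a domain and satisfies the $(N-1)$-term weak algorithm. Each left or right ideal of $eHe$ with fewer than $N$ generators is free.

\noindent Assume moreover that $N\geq3$.

(ii) Every non-scalar element of $eHe$ is a product of irreducible elements, which are unique up to order and similarity.

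(iii) Every subalgebra of $eHe$ is commutative or contains a free algebra on two generators. The centralizer of a non-scalar element $a$ is commutative, and it is a finite $k[a]$-module.

(iv) The algebra $H$ is prime and not noetherian. The centres of $H$ and $eHe$ are reduced to $k$.
\end{Te}

Thus there is no higher Calogero--Moser space arising as the spectrum of a centre. The simplicity of the Weyl algebra does not survive either (Theorem \ref{quot} below).

\begin{Te}\label{intro3}
With $k$ and $H$ as in Theorem \ref{intro2} and $N\geq3$, every algebra of countable dimension embeds in a quotient of $H$. Moreover, $H$ is not simple.
\end{Te}

The weak algorithm and its link with factorization are due to Cohn~\cite{co}. For free algebras, the centralizer theorem is due to Bergman~\cite{be1}. The closest analogue of Theorem \ref{intro1} known to us is the theorem of Avramidi and Delzant~\cite{ad}: in the group algebra of a group acting on a hyperbolic space with large displacement, ideals with few generators are free. Their proof is geometric. Ours first degenerates a submodule to one which is stable under a Borel subgroup of $GL(V)$, an idea familiar from generic initial ideals~\cite{bs}. It then shows that a single leading word which can interact with the relations of $A$ forces the presence of $N$ generators.

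Let us also say what is not done here. We do not classify the finite-dimensional $H_\psi$-modules or the isomorphisms between the $H_\psi$. The method uses the whole $GL(V)$-symmetry, so it does not settle the zero divisor problem for general Artin--Schelter regular algebras.

\section{Normal words}
In this section and the next, $k$ is an arbitrary field. Fix a basis $x_1,\ldots,x_n$ of $V$. We identify the letter $x_i$ with the integer $i$, and we order words first by length, then lexicographically. A word $u=u_1\cdots u_m$ has a \emph{descent} at $i$ if $u_i>u_{i+1}$. It is \emph{normal} if it does not contain $N$ consecutive strictly decreasing letters. Normality depends only on the set of descents.

We use the diamond lemma~\cite{be2} in the following form. Consider a free algebra whose words are well ordered, compatibly with multiplication, and a set $S$ of monic elements. An \emph{ambiguity} is a word $W$ formed by an overlap or an inclusion of two leading words of $S$. It gives two elements of the form $ufu'$, with $f\in S$ and $u,u'$ words, whose leading word is $W$. The ambiguity is \emph{resolvable} if their difference is a linear combination of elements of the same form with leading words $<W$. All ambiguities are resolvable if and only if the words containing no leading word of $S$ form a basis of the quotient by $I(S)$.

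The next lemma is known (see~\cite{rb,ep}). We include a proof which is valid over any field.

\begin{Lm}\label{normal}
The normal words form a basis of $A$. Any other word is equal in $A$ to a linear combination of smaller normal words of the same length.
\end{Lm}
\Bdm
For $I=\{i_1>\cdots>i_m\}$, put $s(I)=\Alt(x_{i_1},\ldots,x_{i_m})$. Its leading word is $i_1\cdots i_m$, and the relations of $A$ are the $s(I)$ with $|I|=N$. The ambiguities are strictly decreasing words of length $>N$. If $|I|=N+1$, expanding $s(I)$ along its first letter and along its last letter gives
$$\sum_{j}(-1)^{j-1}x_{i_j}\,s(I\setminus i_j)=\sum_j(-1)^{N+1-j}s(I\setminus i_j)\,x_{i_j}.$$
The terms $x_{i_1}s(I\setminus i_1)$ and $s(I\setminus i_{N+1})x_{i_{N+1}}$ have leading word $i_1\cdots i_{N+1}$, and the other terms have smaller leading words. This resolves the ambiguities of length $N+1$. In a longer decreasing word, any $N$ consecutive letters form a leading word. Moving these $N$ positions one step at a time reduces us to the previous case.
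\Edm

Let $F$ be a graded free left $A$-module with a finite homogeneous basis $(\varepsilon_\alpha)$, indexed by a totally ordered set. We order the symbols $u\varepsilon_\alpha$ of a given degree first by $\alpha$, then by the word $u$. Those with $u$ normal form a $k$-basis of $F$ and are called \emph{monomials}. For a non-zero homogeneous $b\in F$, let $\lm(b)$ be the largest monomial occurring in $b$. By Lemma \ref{normal}, for any word $w$,
\begin{equation}\label{mult}
\lm(b)=u\varepsilon_\alpha\ \text{ and }\ wu\ \text{ normal}\quad\Longrightarrow\quad \lm(wb)=wu\varepsilon_\alpha .
\end{equation}

We say that a monomial $u\varepsilon_\alpha$ is \emph{safe} if $wu$ is normal for every normal word $w$. Suppose that $u\varepsilon_\alpha$ is not safe. Then $u$ is non-empty. Let $u_1>\cdots>u_s$ be its longest strictly decreasing prefix. For some normal $w$, the word $wu$ contains $N$ consecutive decreasing letters, some in $w$ and some in $u$. At least $N-s$ of them lie in $w$, and these are larger than $u_1$. Hence
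\begin{equation}\label{unsafe}
1\leq N-s\leq n-u_1 .
\end{equation}

For a graded submodule $J\subseteq F$, let $L(J)$ be the set of the $\lm(b)$, where $b\in J$ is non-zero and homogeneous. A \emph{suffix} of $u\varepsilon_\alpha$ is a monomial $u'\varepsilon_\alpha$ with $u'$ a possibly empty suffix of $u$. An element of $L(J)$ is \emph{minimal} if none of its proper suffixes belongs to $L(J)$.

\begin{Lm}\label{count}
Let $J\subseteq F$ be generated by $r$ homogeneous elements.

(i) If all minimal elements of $L(J)$ are safe, then $J$ is graded free.

(ii) If all minimal elements of degree $<m$ are safe, then there are at most $r$ minimal elements of degree $\leq m$.
\end{Lm}
\Bdm
For each minimal $v$, choose $b_v\in J$ with $\lm(b_v)=v$. Every element of $L(J)$ is uniquely of the form $wv$, with $w$ normal and $v$ minimal. If $v$ is safe, then $\lm(wb_v)=wv$ for all normal $w$, by (\ref{mult}). In case (i), the $wb_v$ therefore form a $k$-basis of $J$, so the $b_v$ form an $A$-basis.

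In case (ii), the $wb_v$ of degree $<m$ form a $k$-basis of $J_{<m}$. So for $d\leq m$, the space $(A_{\geq1}J)_d$ is spanned by the $wb_v$ of degree $d$ with $w$ normal and non-empty. These have distinct leading monomials, none of which is minimal. Hence the $b_v$ of degree $\leq m$ are linearly independent in $J/A_{\geq 1}J$, a space of dimension at most $r$.
\Edm

\section{Freeness theorem}
Theorem \ref{intro1} follows by applying the next statement to a minimal set of homogeneous generators. Finitely many elements of a free module lie in a free summand of finite rank, so we keep the module $F$ of Section 2.

\begin{Te}\label{free}
Let $r<N$, and let $b_1,\ldots,b_r\in F$ be homogeneous of degrees $d_1\leq\cdots\leq d_r$. Assume that $b_i\notin\sum_{j<i}Ab_j$ for every $i$. Then $b_1,\ldots,b_r$ are linearly independent over $A$.
\end{Te}

The hypothesis and the conclusion are unchanged by field extension, so we assume that $k$ is algebraically closed. The group $GL(V)$ acts on $A$, and it acts on $F$ by $g(a\varepsilon_\alpha)=g(a)\varepsilon_\alpha$. Let $B$ be the Borel subgroup stabilizing the subspaces $kx_i+\cdots+kx_n$, $1\leq i\leq n$. We treat the $B$-stable submodules first.

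\begin{Lm}\label{raise}
Let $J\subseteq F$ be a $B$-stable graded submodule. Let $c<n$ be a letter and $h\geq1$. Let $p,q$ be possibly empty words such that all letters of $p$ are $>c+1$ and $q$ does not begin with $c$. Then
$$p\,c^h q\,\varepsilon_\alpha\in L(J)\quad\Longrightarrow\quad p\,(c+1)^h q\,\varepsilon_\alpha\in L(J).$$
\end{Lm}
\Bdm
Put $u=pc^hq$ and $u^+=p(c+1)^hq$. The first letter of $q$, if there is one, is either $<c$ or $\geq c+1$. So $u$ and $u^+$ have the same descents, and $u^+$ is normal.

Take $b\in J$ with $\lm(b)=u\varepsilon_\alpha$. Let $g_t\in B$ send $x_c$ to $x_c+tx_{c+1}$ and fix the other $x_i$. As $k$ is infinite, the coefficient $b^+$ of $t^h$ in $g_t(b)$ belongs to $J$. It is obtained by replacing $h$ occurrences of $c$ by $c+1$, in all possible ways, in each monomial of $b$. The monomials involving $\varepsilon_\beta$ with $\beta<\alpha$ contribute only terms smaller than $u^+\varepsilon_\alpha$. Consider a word $u'\leq u$ of the same length as $u$, and a word $u''$ obtained from it by such a replacement. There are three cases.

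Suppose that $u'$ first differs from $u$ at a position $i$ inside $p$. The letters before $i$ are not equal to $c$, so they are unchanged. The letter $u''_i$ is $u'_i$ or $c+1$, and both are $<p_i$. Hence $u''<u^+$.

Suppose that $u'$ first differs from $u$ at a position $i$ inside the block $c^h$. Then $u''$ begins with $p$, continues with letters $\leq c+1$, and has a letter $<c$ at position $i$. Again $u''<u^+$.

Suppose finally that $u'=pc^hq'$ with $q'\leq q$. If some letter of the displayed block is not replaced, then $u''<u^+$. Otherwise $u''=p(c+1)^hq'\leq u^+$, with equality only for $u'=u$.

So the expression obtained for $b^+$ consists of a non-zero multiple of $u^+\varepsilon_\alpha$ and of smaller terms. By Lemma \ref{normal}, $\lm(b^+)=u^+\varepsilon_\alpha$.
\Edm

\begin{Lm}\label{many}
Let $J\subseteq F$ be a $B$-stable graded submodule. If $L(J)$ has a minimal element of degree $m$ which is not safe, then it has at least $N$ minimal elements of degree $\leq m$.
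\end{Lm}
\Bdm
Let $v=u\varepsilon_\alpha$ be this element, and let $s$ be as in (\ref{unsafe}). By \emph{raising at position $j$}, we mean adding $1$ to each letter of the longest constant block which starts at position $j$. Starting from $v^0=v$, we raise $N-s$ times at position $1$, and then once at each of the positions $2,\ldots,s$, in this order. These $N-1$ operations produce $v^1,\ldots,v^{N-1}$.

Lemma \ref{raise} applies to each operation. At position $1$, the word $p$ is empty, and the letter to be raised is $<n$ by (\ref{unsafe}). At position $j\geq2$, the letter to be raised is $c=u_j<u_1$. The letter at any position $i<j$ has already been raised, so it is $\geq u_i+1>c+1$. Thus all the $v^i$ belong to $L(J)$.

Let $\pi_i$ be the last position changed in passing from $v^{i-1}$ to $v^i$. We have $\pi_1\leq\cdots\leq\pi_{N-1}$. Indeed, if $s=1$, we always raise the initial constant block, whose length cannot decrease. If $s\geq2$, each operation except possibly the last one changes a single letter, since $u_1>\cdots>u_s$. As letters never decrease, we obtain two facts for $i\geq1$:

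(a) $v^i$ agrees with $v$ after position $\pi_i$;

(b) the letter of $v^i$ at position $\pi_i$ is larger than that of $v^j$, for all $j<i$.

Let $z^i$ be the shortest suffix of $v^i$ which belongs to $L(J)$. It is minimal and has degree $\leq m$. For $i\geq1$ it includes position $\pi_i$, since otherwise (a) would make it a proper suffix of the minimal element $v$. The words in $v^0,\ldots,v^{N-1}$ have the same length, so (b) shows that $z^i$ is not a suffix of $v^j$ for $j<i$. Therefore $z^0,\ldots,z^{N-1}$ are distinct.
\Edm

\begin{Po}\label{borel}
A $B$-stable submodule $J\subseteq F$ generated by fewer than $N$ homogeneous elements is graded free.
\end{Po}
\Bdm
Suppose that some minimal element of $L(J)$ is not safe, and let $m$ be the least degree of such an element. Then Lemma \ref{many} contradicts Lemma \ref{count}(ii). So Lemma \ref{count}(i) applies.
\Edm

\noindent\emph{Proof of Theorem \ref{free}.} We use induction on $r$, the case $r=0$ being empty. Fix $d_1,\ldots,d_r$. For $0\leq i\leq r$, let $X_i$ be the set of chains $0=J_0\subset J_1\subset\cdots\subset J_i$ of submodules of $F$ such that
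$$J_j=J_{j-1}+Ac_j\quad\text{for some } c_j\in F_{d_j}\setminus J_{j-1},\qquad 1\leq j\leq i.$$
We give $X_i$ the structure of a projective $GL(V)$-variety, on which the $c_j$ can be chosen locally as regular functions. The set $X_0$ is a point. Suppose that this has been done for some $i<r$. For each $m$, the space $(J_i)_m$ is locally the image of the map
\begin{equation}\label{family}
\bigoplus_{j\leq i}A_{m-d_j}\longrightarrow F_m,\qquad (a_j)\longmapsto\sum_j a_jc_j .
\end{equation}
By the induction hypothesis on $r$, this map is injective at every point of $X_i$. So the spaces $(J_i)_m$ form an equivariant subbundle of $X_i\times F_m$. Then $X_{i+1}$ is the bundle of lines in $F_{d_{i+1}}/(J_i)_{d_{i+1}}$ over $X_i$, and it has the required properties.

Now suppose that $b_1,\ldots,b_r$ satisfy a non-trivial homogeneous relation, of degree $m$. Then the set
$$Y=\Big\{(J_\bullet)\in X_r\ ;\ \dim (J_r)_m<\sum_{j\leq r}\dim A_{m-d_j}\Big\}$$
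is non-empty and $GL(V)$-stable. It is closed, because it is the locus where (\ref{family}) fails to be injective for $i=r$. A connected solvable linear algebraic group acting on a non-empty projective variety has a fixed point~\cite[Theorem 10.4]{bo}. So $Y$ contains a chain for which $J_r$ is $B$-stable.

By Proposition \ref{borel}, this $J_r$ is graded free. Since $d_1\leq\cdots\leq d_r$ and $c_j\notin J_{j-1}$, the classes of $c_1,\ldots,c_r$ form a basis of $J_r/A_{\geq1}J_r$. Hence $c_1,\ldots,c_r$ form an $A$-basis of $J_r$. This contradicts the definition of $Y$.
\Edm

The case $r=1$, $F=A$ gives the following.

\begin{Cr}\label{domain}
The algebra $A$ is a domain.
\end{Cr}

Reversal of words is an anti-automorphism of $A$ commuting with $GL(V)$, so Theorem \ref{free} also holds for right modules. The theorem is false for $r=N$, since
$$\sum_{i=1}^N(-1)^{N-i}\Alt(x_1,\ldots,\widehat{x_i},\ldots,x_N)\,x_i=0\quad\text{in } A.$$
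Thus the left ideal $Ax_1+\cdots+Ax_N$ is not free.

\section{Algebras associated to finite groups}
From now on, $k$ is algebraically closed of characteristic $0$, and $H$ is a PBW deformation of $A\#\G$. We identify $H^0$ with $k\G$. Then
$$\gr(eHe)=e(A\#\G)e\cong A^\G .$$
For a non-zero $a\in eHe$, we denote by $\bar a\in A^\G$ its symbol. By Corollary \ref{domain}, $eHe$ is a domain, the degree is additive on products, and the units are the non-zero scalars. The opposite algebra of $H$ is again a PBW deformation of $A\#\G$, so it is enough to discuss left modules.

For a finite-dimensional representation $\tau$ of $\G$, put $P(\tau)=H\otimes_{k\G}\tau$. This is a filtered projective $H$-module, and $\gr P(\tau)=A\otimes\tau$ because $k\G$ is semi-simple.

\begin{Te}\label{equiv}
Let $\sigma,\tau$ be finite-dimensional representations of $\G$ with $\dim\tau<N$. The image of any $H$-linear map $f:P(\tau)\to P(\sigma)$ is isomorphic to $P(\tau')$ for a subrepresentation $\tau'$ of $\tau$.
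\end{Te}
\Bdm
For $d\geq-1$, let $\tau^d$ be the subrepresentation of $\tau$ formed by the $t$ with $\deg f(t)\leq d$, where $\deg 0=-1$. Composing $f$ with an automorphism of $P(\tau)$ does not change its image. So we may assume that no such composition decreases the integer
$$\nu(f)=\sum_{d\geq-1}\dim(\tau/\tau^d).$$
For $d\geq0$, choose a $\G$-stable complement $\tau_d$ of $\tau^{d-1}$ in $\tau^d$. Put $\tau'=\bigoplus_{d\geq0}\tau_d$, with $\tau_d$ in degree $d$. Taking symbols gives a $\G$-equivariant map of graded $A$-modules $\bar f:A\otimes\tau'\to A\otimes\sigma$.

Fix $d$, and let $\rho$ be the subrepresentation formed by the $t\in\tau_d$ such that $\bar f(t)\in\sum_{0\leq j<d}A\bar f(\tau_j)$. By semi-simplicity, there is a $\G$-linear map
$$\lambda:\rho\longrightarrow\bigoplus_{0\leq j<d}H^{d-j}\otimes_{k\G}\tau_j$$
such that $\deg f(t-\lambda t)<d$ for $t\in\rho$. Extend $\lambda$ by zero on $\tau^{-1}$, on the $\tau_j$ with $j\neq d$, and on a stable complement of $\rho$ in $\tau_d$. We get an endomorphism of $P(\tau)$ of square zero, so $1-\lambda$ is an automorphism. If $\rho\neq0$, then $\nu(f\circ(1-\lambda))<\nu(f)$. Hence $\rho=0$.

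Consequently the image under $\bar f$ of a homogeneous basis of $\tau'$, listed by increasing degrees, satisfies the hypothesis of Theorem \ref{free}. Therefore $\bar f$ is injective, and so is the restriction of $f$ to $P(\tau')$. As $f$ vanishes on $P(\tau^{-1})$, we are done.
\Edm

A filtered algebra satisfies the \emph{$m$-term weak algorithm}~\cite[\S2.4]{co} if its associated graded algebra has the following property: in any left linearly dependent family of at most $m$ homogeneous elements, listed by increasing degrees, some element is a left linear combination of the preceding ones. Cohn proves that such an algebra is an \emph{$m$-fir}, that is, its one-sided ideals with at most $m$ generators are free of unique rank. Two elements $a,b$ of a domain $R$ are \emph{similar} if $R/Ra\cong R/Rb$.

\medskip
\noindent\emph{Proof of Theorem \ref{intro2}, (i) and (ii).} Consider a dependent family of fewer than $N$ homogeneous elements of $A^\G$, listed by increasing degrees. By Theorem \ref{free}, one of them is a left $A$-linear combination of the preceding ones. Averaging over $\G$ puts the coefficients in $A^\G$. This is the weak algorithm for $eHe$.

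Freeness follows, and can also be seen directly. For $b_1,\ldots,b_r\in eHe$ with $r<N$, Theorem \ref{equiv} applied to trivial representations gives $\sum Hb_i\cong(He)^{r'}$ for some $r'\leq r$. Multiplying on the left by $e$ gives $\sum eHe\,b_i\cong(eHe)^{r'}$.

If $N\geq3$, then $eHe$ is a $2$-fir. By induction on the degree, each non-scalar element is a product of irreducible elements. In a $2$-fir with this property, two factorizations of an element into irreducible elements have the same length, and their factors are similar after a permutation~\cite[Chapter 3]{co}.
\Edm

For the rest of the paper, we assume that $N\geq3$. By Theorem \ref{free} for $r=2$, non-zero homogeneous elements $a,b\in A$ satisfy
\begin{equation}\label{two}
\deg a\geq\deg b\ \text{ and }\ Aa\cap Ab\neq0\quad\Longrightarrow\quad a\in Ab,
\end{equation}
and likewise on the right. This allows us to argue as in free algebras (compare~\cite{be1,co}).

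\begin{Lm}\label{pair}
Two non-zero homogeneous elements $a,b\in A$ of positive degrees either freely generate a free algebra, or are scalar multiples of powers of one homogeneous element.
\end{Lm}
\Bdm
We use induction on $\deg a+\deg b$, and assume that $\deg a\geq\deg b$. Suppose first that $Aa\cap Ab=0$. A polynomial relation between $a$ and $b$ has no constant term, so it reads $p_1(a,b)a+p_2(a,b)b=0$. Since $A$ is a domain, $p_1$ and $p_2$ are relations of smaller degree. So there is no non-zero relation.

Otherwise $a=cb$ with $c$ homogeneous, by (\ref{two}). If $c$ is a scalar, we are done. If not, the induction hypothesis applies to $c,b$. When $c,b$ freely generate a free algebra, so do $cb,b$. When they are scalar multiples of powers of one element, so are $cb,b$.
\Edm

\noindent\emph{Proof of Theorem \ref{intro2}, (iii).} Let $C\neq k$ be a subalgebra of $eHe$, which we may assume to contain the unit. If the symbols of two elements of $C$ freely generate a free algebra, so do the elements themselves. Suppose that this never happens. By Lemma \ref{pair}, symbols of the same degree are proportional, so
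\begin{equation}\label{thin}
\dim(\gr C)_d\leq1\quad\text{for all } d.
\end{equation}
Let $a\in C$ be non-scalar. In each residue class modulo $\deg a$ which contains the degree of a non-zero element of $C$, choose an element of $C$ of least degree. By (\ref{thin}) and induction on the degree, the chosen elements generate $C$ as a left $k[a]$-module. Thus $C$ is a finitely generated domain of Gelfand--Kirillov dimension $1$. Such an algebra is a finite module over its centre~\cite{sw}. Its ring of fractions is then a finite-dimensional division algebra over the function field of a curve over $k$. By Tsen's theorem, $C$ is commutative.

Now let $C$ be the centralizer of a non-scalar element $a$, and let $b,c\in C$ be non-scalar. Their symbols commute with $\bar a$. By Lemma \ref{pair}, both $\bar b^{\,\deg a}$ and $\bar c^{\,\deg a}$ are scalar multiples of powers of $\bar a$. So $\bar b,\bar c$ do not freely generate a free algebra, and the preceding paragraph applies to $C$.
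\Edm

\noindent\emph{Proof of Theorem \ref{intro2}, (iv).} The algebra $A^\G$ maps onto the invariant ring $S(V)^\G$, which has Krull dimension $n\geq3$. So $\dim(A^\G)_d\geq2$ for some $d$. If $eHe$ had a non-scalar central element, it would be the centralizer of that element, in contradiction with (\ref{thin}). Hence its centre is $k$.

By (\ref{two}), two elements of $eHe$ of degree $d$ with non-proportional symbols are left linearly independent. So the domain $eHe$ is not left Ore, and hence not left noetherian. Therefore $H$ is not left noetherian, and the same holds on the right.

For primeness we use the classical argument of a shortest element in a skew group ring (see~\cite{mo}). Let $I$ be a non-zero graded ideal of $A\#\G$. Choose a non-zero homogeneous $z=\sum a_gg\in I$ with as few non-zero coefficients $a_g\in A$ as possible. Multiplying on the right by an element of $\G$, we may assume that $a_1\neq0$. For homogeneous $y\in A$, the element $a_1yz-zya_1$ of $I$ has fewer non-zero coefficients, so it vanishes. Thus
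$$a_1\,y\,a_g=a_g\,g(y)\,g(a_1)\quad\text{for all } g\in\G.$$
Suppose that $a_g\neq0$. Taking $y=1$ and using the right-hand version of (\ref{two}), we see that $a_g$ is a scalar multiple of $a_1$. After cancellation, $ya_1=g(y)g(a_1)$ for all $y$. This gives first $g(a_1)=a_1$, and then $g(y)=y$ for all $y$. So $g=1$, and $z\in A$.

Every non-zero graded ideal of $A\#\G$ therefore meets the domain $A$ non-trivially. If $I_1,I_2$ are non-zero ideals of $H$, it follows that $\gr I_1\cdot\gr I_2\neq0$, whence $I_1I_2\neq0$. So $H$ is prime.

Finally, let $z$ be central in $H$. Then $ze$ is central in $eHe$, so $(z-\lambda)e=0$ for some $\lambda\in k$. Hence $(z-\lambda)He=0$, and $z=\lambda$ by primeness.
\Edm

\section{Quotients}
We keep the assumptions of Section 4, with $N\geq3$. The proof below uses non-overlapping leading words, as in the embedding theorems of Bokut~\cite{bk}. We need such words which are compatible both with the antisymmetrizers and with $\G$, and they are supplied by powers of the determinant.

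For each positive multiple $m$ of $2|\G|$, define $w_m\in T(V)$ by
$$w_m=\sum_{\sigma_1,\ldots,\sigma_m\in\mathbb{S}_n}\sgn(\sigma_1\cdots\sigma_m)\,
\big(x_{\sigma_1(n)}\cdots x_{\sigma_m(n)}\big)\cdots\big(x_{\sigma_1(1)}\cdots x_{\sigma_m(1)}\big).$$
An element $g\in GL(V)$ multiplies $w_m$ by $\det(g)^m$, so $w_m$ is $\G$-invariant. It is monic, with leading word
$$\ell_m=x_n^m\,x_{n-1}^m\cdots x_1^m .$$
By a \emph{block word} we mean a product of words $\ell_m$. The junctions between its factors are exactly the places where a letter is followed by a larger one, so the factorization is unique. Hence the $w_m$ freely generate a subalgebra $Z$ of $T(V)$, and the leading word of any non-zero element of $Z$ is a block word.

\begin{Lm}\label{overlap}
(i) Any overlap or inclusion between two non-empty block words respects their factorizations.

(ii) There is no overlap or inclusion between a non-empty block word and a strictly decreasing word of length $N$.
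\end{Lm}
\Bdm
(i) The word $\ell_m$ is weakly decreasing, so an occurrence of it in a block word lies within one factor $\ell_{m'}$. It contains both $x_n$ and $x_1$, so it contains the whole block $x_2^{m'}$, as $n\geq3$. Hence $m=m'$, and the occurrence is the whole factor. This settles inclusions.

In an overlap, consider the longest weakly decreasing prefix of the common part. It is a suffix of some factor $\ell_{m'}$ and a prefix of some factor $\ell_m$. So it begins with $x_n$ and ends with $x_1$. It therefore contains $x_n^m$ and $x_1^{m'}$, and its number of letters $x_2$ is both $m$ and $m'$. Thus it is a whole factor in both words.

(ii) In a strictly decreasing word, $x_n$ can only come first and $x_1$ can only come last. This excludes overlaps. Inclusions are excluded because a non-empty block word has repeated letters and never has two consecutive descents.
\Edm

Lift $V$ to a subspace of $H^1$ stable under conjugation by $\G$. This defines a $\G$-equivariant algebra morphism $T(V)\to H$.

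\begin{Te}\label{quot}
For every proper two-sided ideal $\mathfrak a$ of $Z$, the natural map $Z/\mathfrak a\to H/H\mathfrak aH$ is injective.
\end{Te}
\Bdm
We work in the free algebra on the letters $x_i$ and $g\in\G\setminus\{1\}$. Order its words first by their degree in the $x_i$, then by length, then lexicographically, each $g$ being larger than each $x_i$. Let $S$ consist of the following relations of $H$: the multiplication table of $\G$; the elements $gx_i-g(x_i)g$; and, for $|I|=N$, the relation expressing $s(I)$ by terms of degree $<N$. Their leading words are the $gh$, the $gx_i$, and the strictly decreasing words of length $N$. The words which avoid them are the $ug$ with $u$ normal and $g\in\G$. These form a basis of $H$, by Lemma \ref{normal} and the PBW property. So $S$ presents $H$, and its ambiguities are resolvable.

Add to $S$ all the monic elements of $\mathfrak a$. Their leading words are non-empty block words. By Lemma \ref{overlap}(ii), the new ambiguities are of two kinds.

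The first kind involves two elements $f,f'\in\mathfrak a$. Suppose that their leading words overlap, so that $fu$ and $u'f'$ have the same leading word $W$. By Lemma \ref{overlap}(i), $u$ and $u'$ are block words. Let $z,z'$ be the corresponding products of elements $w_m$. Then
$$fu-u'f'=(fz-z'f')+f(u-z)-(u'-z')f'.$$
The first term belongs to $\mathfrak a$, and is either zero or has leading word $<W$. The other two terms are combinations of multiples of $f,f'$ with leading words $<W$. So the ambiguity is resolvable. An inclusion is resolved in the same way, by comparing $f-uf'u'$ with $f-zf'z'$.

The second kind is $W=gx_nu$, where $x_nu$ is the leading word of a monic $f\in\mathfrak a$. We have $g(f)=f$ in $T(V)$. Moving $g$ to the right through each word of $f$ expresses $gf-fg$ as a combination of multiples of the relations $gx_i-g(x_i)g$. One of these is $(gx_n-g(x_n)g)u$, and all the others have leading words $<W$. The leading word of $fg$ is also $<W$. Hence this ambiguity is resolvable too.

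The quotient $Z/\mathfrak a$ is spanned by the products of elements $w_m$ whose leading word is not the leading word of an element of $\mathfrak a$. Since $\mathfrak a$ is an ideal of $Z$, Lemma \ref{overlap} shows that such a word contains no leading word of the enlarged set of relations. These products have distinct leading words. By the diamond lemma, they are linearly independent in $H/H\mathfrak aH$.
\Edm

\noindent\emph{Proof of Theorem \ref{intro3}.} Since $Z$ is free on countably many generators, every non-zero algebra of countable dimension has the form $Z/\mathfrak a$, and Theorem \ref{quot} applies. The case $\mathfrak a=0$ shows that the $w_m$ are non-zero in $H$. The case where $\mathfrak a$ is generated by all the $w_m$ shows that they generate a proper ideal of $H$.
\Edm

\end{document}
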